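\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\title{Embedded minimal surfaces in $\mathbb{R}^4$ with planar ends\\ which have arbitrarily large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main-theorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\begin{document}
\maketitle

\begin{abstract}
We construct a complete embedded minimal surface in $\R^4$ with three planar ends for every positive genus, and characterize it by its symmetries. As the genus grows, these surfaces converge to the union of the Lagrangian catenoid and its center plane. We also show that the genus is unbounded for every fixed number $n\ge3$ of planar ends.
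\end{abstract}

\section{Introduction}

In $\R^3$, the plane is the only complete embedded minimal surface of finite total curvature all of whose ends are planar. In $\R^4$ there are many others, because complex curves are minimal. For a complex curve, the number of planar ends bounds the genus. We show that minimal surfaces obey no such bound once there are three ends.

All surfaces are connected and oriented, and we write points of $\R^4=\C^2$ as $(Z,W)$. Our basic tool is the following.

\begin{theorem}[Weierstrass representation \cite{CO,HO}]\label{th:w}
Let $\overline M$ be a compact Riemann surface of genus $\gamma$ and $M=\overline M\setminus\{q_1,\dots,q_n\}$. Let $\alpha_1,\beta_1,\alpha_2,\beta_2$ be meromorphic differentials on $\overline M$ which are holomorphic and have no common zero on $M$. Assume that each $q_j$ is a pole of one of them, and that
\begin{gather}
\alpha_1\beta_1+\alpha_2\beta_2=0,\tag{C}\label{C}\\
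\oint_\ell(\alpha_1+\bar\beta_1)=\oint_\ell(\alpha_2+\bar\beta_2)=0\quad\text{for all cycles $\ell$ in $M$}.\tag{P}\label{P}
\end{gather}
Then
\[
f=(Z,W)=\int(\alpha_1+\bar\beta_1,\ \alpha_2+\bar\beta_2):M\to\R^4
\]
is a complete, proper, conformal minimal immersion of finite total curvature. Every complete minimal immersion of finite total curvature arises in this way.
\end{theorem}

\begin{remark}
The end $q_j$ is called \emph{planar} if the four differentials have poles of order at most two and no residues there. In a local coordinate $t$ centered at $q_j$, this means $f=\Re(c/t)+O(1)$ for a nonzero null vector $c\in\C^4$. Such an end is asymptotic to a plane with multiplicity one.
\end{remark}

A complex curve with $n$ planar ends has degree $n$, so
\begin{equation}\label{eq:degree}
\gamma\le (n-1)(n-2)/2 .
\end{equation}
The simplest example is the \emph{Lagrangian catenoid}, which in suitable coordinates is
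\[
\mathcal C=\{(s+1/\bar s,\ s-1/\bar s)\mid s\in\C\setminus\{0\}\}.
\]
It meets its \emph{center plane} $\Pi=\{W=0\}$ along the circle $|Z|=2$. J.~Lee \cite{L} proved nonexistence results for $n=2$ and positive genus, and constructed examples with $n\ge\gamma+2$. These also satisfy \eqref{eq:degree}.

In $\R^3$, the Costa--Hoffman--Meeks surfaces have three ends, arbitrary positive genus $\gamma$ and $4(\gamma+1)$ symmetries \cite{HM1}. They converge to the union of a catenoid and a plane as $\gamma\to\infty$ \cite{HM2}. Lee and Yeon asked whether $\mathcal C\cup\Pi$ can be desingularized in the same manner. They required the ends to be exactly parallel to those of $\mathcal C\cup\Pi$. In genus one they obtained only complex curves \cite{LY1}, and in higher genus they proved the following.

\begin{theorem}[\cite{LY2}]\label{th:LY}
No complete embedded minimal surface in $\R^4$ of finite total curvature and genus $\gamma\ge2$ has at least $4(\gamma+1)$ symmetries and three planar ends parallel to those of $\mathcal C\cup\Pi$.
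\end{theorem}

In \cite{LY3} they found analogues of the Costa--Hoffman--Meeks surfaces in $\R^5$, but two of the three ends have logarithmic growth. To our knowledge, the following has remained open.

\begin{problem}\label{prob}
Is there a complete embedded minimal surface in $\R^4$ of genus $\gamma\ge2$ with three planar ends? Can such surfaces converge to $\mathcal C\cup\Pi$? For a given number $n\ge3$ of planar ends, is the genus bounded?
\end{problem}

Our first main result answers all three questions.

\begin{main-theorem}\label{main1}
{\rm(a)} For every $\gamma\ge1$ there is a complete embedded minimal surface $f_\gamma$ in $\R^4$ of finite total curvature and genus $\gamma$ with three ends, all planar. It has $4(\gamma+1)$ symmetries and is not a complex curve for any orthogonal complex structure. As $\gamma\to\infty$, these surfaces converge to $\mathcal C\cup\Pi$.

{\rm(b)} Let $n\ge4$ and $k=\lceil n/2\rceil$. For every sufficiently large multiple $\gamma$ of $k-1$ there is a complete embedded minimal surface in $\R^4$ of finite total curvature and genus $\gamma$ with $n$ ends, all planar.
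\end{main-theorem}

The asymptotic planes of $f_\gamma$ are $W=0$ and $W=\pm\tau_\gamma Z$, where
\begin{equation}\label{eq:tau}
\tau_\gamma=\frac{\Gamma(1+x)\,\Gamma(\frac12-x)}{\Gamma(1-x)\,\Gamma(\frac12+x)},\qquad x=\frac1{2(\gamma+1)}.
\end{equation}
Those of $\mathcal C$ are $W=\pm Z$. Since $\log\Gamma$ is strictly convex, $\tau_\gamma>1$, and clearly $\tau_\gamma\to1$. Thus the ends are parallel to those of $\mathcal C\cup\Pi$ only in the limit. Our second result shows that this tilt is forced.

\begin{main-theorem}\label{main2}
Let $f:M\to\R^4$ be a complete minimal immersion of finite total curvature and genus $\gamma\ge2$ with three ends, all planar, and at least $4(\gamma+1)$ symmetries. If $\gamma\le5$, assume also that some end is preserved by all symmetries. Then $f$ is $f_\gamma$, up to a reparametrization and a similarity of $\R^4$.
\end{main-theorem}

In the situation of Theorem~\ref{th:LY}, the end parallel to $\Pi$ is preserved by all symmetries and the other two ends are orthogonal. No two ends of $f_\gamma$ are orthogonal, so Main Theorem~\ref{main2} contains Theorem~\ref{th:LY}.

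We follow the method that Fujimori and Shoda \cite{FS} used for two-ended surfaces in $\R^3$, which has its roots in \cite{HM1}. The data are eigenforms on a cyclic branched cover of the sphere, so that only a few periods matter. Subtracting exact forms makes these periods convergent integrals, which are handled by beta functions and the intermediate value theorem. Uniqueness comes from the Riemann--Hurwitz formula.

The work closest to part (a) is \cite{LY3}. It uses the same Riemann surface, and the idea of restoring conformality by two extra coordinates appears there (see Remark~\ref{rm:LY}). In part (b), a saddle tower of Karcher \cite{Kar} is wrapped around a circle, as in Kapouleas' desingularization \cite{Kap}. We do this by applying the implicit function theorem to Weierstrass data, in the spirit of Traizet \cite{T}.

Section~\ref{sec:ex} contains the constructions, with $n=3$ in \S\ref{sec:three} and $n\ge4$ in \S\ref{sec:many}. Main Theorem~\ref{main2} is proved in Section~\ref{sec:uniq}. Section~\ref{sec:rem} lists the questions that we leave open.

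\section{Construction of surfaces for Main Theorem~\ref{main1}}\label{sec:ex}

\subsection{The case $n=3$}\label{sec:three}

Put $N=\gamma+1\ge2$, and let $\overline M$ be the compact Riemann surface of genus $\gamma$ defined by
\begin{equation}\label{eq:curve}
w^N=\frac{2z}{1-z^2}.
\end{equation}
The function $z$ is totally ramified at $O=(0,0)$, $q_0=(\infty,0)$ and $q_\pm=(\pm1,\infty)$. We set $M=\overline M\setminus\{q_0,q_+,q_-\}$, $\omega=2\,dz/(1-z^2)$ and
\begin{equation}\label{eq:data}
\alpha_1=\frac{w\,\omega}{A_1z},\qquad
\beta_1=-\frac{z\,\omega}{A_2w},\qquad
\alpha_2=\frac{w\,\omega}{A_3},\qquad
\beta_2=\frac{\omega}{A_4w}.
\end{equation}
The constants are the following integrals along the lift $\ell_0$ of $[0,1]$ on which $w>0$:
\begin{align*}
A_1&=\int_{\ell_0}\frac{w\,dz}z=2^{2x-1}B(x,1-2x),\\
A_2&=\int_{\ell_0}\frac{z\,\omega}w=2^{-2x}B(1-x,2x),\\
A_3&=(N-1)\int_{\ell_0}w\,dz=(N-1)\,2^{2x-1}B(\tfrac12+x,1-2x),\\
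A_4&=\int_{\ell_0}\frac\omega w=2^{-2x}B(\tfrac12-x,2x).
\end{align*}
Here $x=1/(2N)$, $B$ is the beta function, and we substituted $u=z^2$. All zeros and poles of the data are listed in Table~\ref{tb}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}\hline
 & $\alpha_1$ & $\beta_1$ & $\alpha_2$ & $\beta_2$\\ \hline\hline
$O$ & $0$ & $2N-2$ & $N$ & $N-2$\\ \hline
$q_0$ & $2N$ & $-2$ & $N$ & $N-2$\\ \hline
$q_\pm$ & $-2$ & $0$ & $-2$ & $0$\\ \hline
\end{tabular}
\caption{Orders of the Weierstrass data.}\label{tb}
\end{center}
\end{table}

Substitution in \eqref{eq:data} gives the next lemma.

\begin{lemma}[Symmetries of the surface]\label{lm:sym}
The maps $\sigma(z,w)=(-z,e^{\pi i/N}w)$ and $\kappa(z,w)=(\bar z,\bar w)$ generate a group of order $4N$ which preserves $M$ and fixes $O$. The forms $dZ=\alpha_1+\bar\beta_1$ and $dW=\alpha_2+\bar\beta_2$ satisfy
\[
\sigma^*(dZ,dW)=e^{\pi i/N}(dZ,-dW),\qquad \kappa^*(dZ,dW)=(d\bar Z,d\bar W).
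\]
\end{lemma}

We write $\rho=\sigma^2$.

\begin{theorem}
The data \eqref{eq:data} define a complete minimal immersion $f_\gamma:M\to\R^4$ with three planar ends, normalized by $f_\gamma(O)=0$. Its asymptotic planes are $W=0$ and $W=\pm\tau_\gamma Z$, and it is not a complex curve.
\end{theorem}

\begin{proof}
Expressing the beta functions by gamma functions, we find
\[
A_1A_2=A_3A_4=N\,\Gamma(2x)\Gamma(1-2x).
\]
This is \eqref{C}. The map $\rho$ fixes the ends and multiplies each of the four forms by a root of unity other than $1$. Hence there are no residues.

The complement in $\overline M$ of the preimage of $[-1,1]$ is a disk. So the homology of $\overline M$ is generated by the images of $\ell=\ell_0-\rho\ell_0$ under the powers of $\sigma$. By Lemma~\ref{lm:sym}, it is enough to check \eqref{P} on $\ell$, pushed off $q_+$. We remove the poles at $q_+$ by the identities
\begin{equation}\label{eq:exact}
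\frac{w\,\omega}z=N\,dw+\frac{w\,dz}z,\qquad w\,\omega=N\,d(zw)-(N-1)\,w\,dz .
\end{equation}
The periods of $\alpha_1,\bar\beta_1,\alpha_2,\bar\beta_2$ along $\ell$ are then $1-e^{2\pi i/N}$ times $1,-1,-1,1$, respectively. This proves \eqref{P}.

By Table~\ref{tb}, $f_\gamma$ is an immersion with three planar ends. The asymptotic planes are invariant under $\rho$, so they pass through the origin. The function $W$ is bounded near $q_0$, and $W/Z\to\pm A_1/A_3=\pm\tau_\gamma$ at $q_\pm$. Finally, the four forms have distinct orders at $q_0$, so they are linearly independent. For a complex curve they would span a space of dimension at most two.
\end{proof}

\begin{theorem}
The immersion $f_\gamma$ is an embedding.
\end{theorem}

\begin{proof}
Let $\Omega\subset M$ be the lift of the closed upper half $z$-plane on which $0\le\arg w\le\pi/N$. The coordinate
\[
\zeta=\xi+i\upsilon=\log\frac{1+z}{1-z}
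\]
identifies $\Omega$ with the strip $0\le\upsilon\le\pi$ minus the point $i\pi$, and $\omega=d\zeta$. The map $\sigma\kappa$ preserves $\Omega$ and reverses the sign of $\xi$. The half $\xi\ge0$ lies over the first quadrant.

\medskip\noindent
\underline{Step 1: $f_\gamma$ is injective on $\Omega$.}

Put $w_*=e^{-\pi i/2N}w$, $h=\Re(e^{-\pi i/2N}W)$ and $y=\Im(e^{-\pi i/2N}Z)$. Then $dh=\Re(H\,d\zeta)$ and $dy=\Im(Y\,d\zeta)$, where
\[
H=\frac{w_*}{A_3}+\frac1{A_4w_*},\qquad Y=\frac{w_*}{A_1z}+\frac z{A_2w_*}.
\]
Let $\psi=\arg z$ and $\vartheta=\arg w_*$. Since $|\vartheta|\le\pi/4$, the derivative $h_\xi=\Re H$ is bounded below by a positive constant.

On $\xi=0$ we have $w_*>0$, so $H$ is real and $h=0$. By continuity $h(q_0)=0$ as well. Thus $h$ has the sign of $\xi$, and for $c>0$ the level set $\{h=c\}$ is a graph over $0\le\upsilon\le\pi$. Along this graph,
\[
\frac{dy}{d\upsilon}=\frac{\Re(Y\bar H)}{\Re H}.
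\]
In the open first quadrant, $2w^{-N}=1/z-z$ gives $\psi<\arg w^N<\pi-\psi$. This means $|\vartheta|<(\pi/2-\psi)/N$. The four terms of $Y\bar H$ have arguments $\pm\psi$ and $\pm(\psi-2\vartheta)$, and these lie in $(-\pi/2,\pi/2)$ because $N\ge2$. So $y$ increases strictly along each level set, and $(h,y)$ is injective on $\xi>0$. By symmetry it is injective on $\xi<0$.

On $\xi=0$ we have
\[
e^{-\pi i/2N}dZ=\Bigl(\frac{w_*}{A_1|z|}+\frac{|z|}{A_2w_*}\Bigr)d\upsilon ,
\]
so $Z$ is injective there. This completes Step 1.

\medskip\noindent
\underline{Step 2: $Z(\Omega)$ lies in the sector $0\le\arg Z\le\pi/N$.}

By \eqref{eq:exact},
\begin{equation}\label{eq:Z}
Z=\frac{Nw}{A_1}+\int_O\Bigl(\frac{w\,dz}{A_1z}-\overline{\frac{z\,\omega}{A_2w}}\Bigr),
\end{equation}
and the integral vanishes at $q_+$. On $0<z<1$, the two terms of the integrand are positive densities of total mass one. Their ratio is a constant times $w^{2-N}/z$, which is decreasing. Hence the integral is nonnegative, and $Z>0$.

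On $z>1$, we start the integral at $q_+$. Then all three terms of \eqref{eq:Z}, with their signs, are positive multiples of $e^{\pi i/N}$. Applying $\sigma\kappa$, we conclude that $Z\ne0$ and $\arg Z=\arg w\in\{0,\pi/N\}$ on $\partial\Omega\setminus\{O\}$.

The harmonic functions $\Im Z$ and $\Im(e^{\pi i/N}\bar Z)$ are therefore nonnegative on $\partial\Omega$, and neither vanishes identically. They are $O(|z\mp1|^{-1/N})$ at $z=\pm1$ and $O(|z|^{1/N})$ at $z=\infty$. By the Phragm\'en--Lindel\"of principle, both are positive in the interior of $\Omega$.

\medskip\noindent
\underline{Step 3: $f_\gamma$ is injective on $M$.}

The images of $\Omega$ under $D=\langle\rho,\kappa\rangle$ cover $M$. The group $D$ acts on the $Z$-plane as the reflection group of the sector in Step 2. Suppose that $f_\gamma(m)=f_\gamma(gm')$ with $m,m'\in\Omega$ and $g\in D$. Then $Z(m)=Z(m')$, and $g$ fixes this value.

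By Step 2 there are three possibilities: $g$ is the identity; or $m'=O$; or $m'\in\partial\Omega$ and $g$ is the reflection $\kappa$ or $\rho\kappa$ that fixes the boundary arc containing $m'$. In each case $gm'=m'$, and Step 1 gives $m=m'$.
\end{proof}

The next result completes the proof of Main Theorem~\ref{main1}\,(a).

\begin{theorem}
As $\gamma\to\infty$, the sets $f_\gamma(M)$ converge to $\mathcal C\cup\Pi$ locally in the Hausdorff sense. Away from the circle $\mathcal C\cap\Pi$, the convergence is smooth with multiplicity one.
\end{theorem}

\begin{proof}
We have $A_j/N\to1$ for each $j$, and
\begin{equation}\label{eq:omega}
\omega=\frac{2Nz}{1+z^2}\,\frac{dw}w .
\end{equation}
The function $w$ has degree two and is ramified only where $z=\pm i$, hence only where $|w|=1$. Fix $R\in(1,2)$. The set $\{|w|\le1/R\}\cup\{|w|\ge R\}$ consists of four disks centered at $O,q_0,q_\pm$. On them $z$, $1/z$ and $z\mp1$ are $O(|w|^N)$, $O(|w|^N)$ and $O(|w|^{-N})$, respectively.

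By \eqref{eq:data} and \eqref{eq:omega}, on these disks $df_\gamma$ converges to the differential of the map $f_\infty$ given by
\[
(2w,\,0),\qquad (2/\bar w,\,0),\qquad \bigl(w+1/\bar w,\ \pm(w-1/\bar w)\bigr).
\]
The error is $o(1)|df_\infty|$. Both $f_\gamma$ and $f_\infty$ have mean zero on each orbit of $\rho$, which fixes the constants of integration. Hence $|f_\gamma-f_\infty|=o(1)(1+|f_\infty|)$, and the convergence is smooth because the maps are harmonic. As $R\to1$, the four limit pieces exhaust $\mathcal C\cup\Pi$ minus the circle.

It remains to treat $\Omega\cap\{1/R\le|w|\le R\}$. Its boundary consists of arcs on the four disks and of four segments on which $z$ is real. On the segments, \eqref{eq:omega} gives $|df_\gamma|\le C|dw|$ with an absolute constant $C$. So the boundary is mapped to within $O(R-1)+o(1)$ of the point $(2,0)$. By the maximum principle, so is the whole region. Its images under $D$ are then equally close to the circle.
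\end{proof}

\begin{remark}\label{rm:LY}
Let $x_3=2\Re\int\omega/\sqrt{A_1A_2}$. Then $(Z,\,W\cos\theta,\,x_3\sin\theta)$ is a minimal immersion into $\R^5$ for every $\theta$. It joins $f_\gamma$ to the Costa--Hoffman--Meeks surface $(Z,x_3)$. The surfaces of \cite{LY3} are likewise obtained by adding two coordinates to a deformed Costa--Hoffman--Meeks surface, but the logarithmic coordinate is present throughout that family. In $f_\gamma$ it has been removed altogether.
\end{remark}

\subsection{The case $n\ge4$}\label{sec:many}

Let $k=\lceil n/2\rceil$. For $j=1,\dots,2k$, with indices read cyclically, put $a_j=e^{\pi ij/k}$ and $\eps_j=(-1)^j$. For large $N$, let $\overline M$ be defined by
\[
w^N=i\,\frac{1-z^k}{1+z^k}.
\]
It has genus $(k-1)(N-1)$ and carries the rotation $\rho(z,w)=(z,e^{2\pi i/N}w)$.

Let $q_j$ be the point over $a_j$. Let $S_j\subset\overline M$ be the preimage of the closed sector $|\arg(z/a_j)|\le\pi/2k$, including $z=0$ and $z=\infty$. The function $t=w^{\eps_j}$ maps $S_j$ homeomorphically onto the closed unit disk.

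Let $\mathcal V=\{c\in\R^{2k}\mid\sum c_j=0\}$. For $c\in\mathcal V$, put
\[
\varphi_c=\sum_j\frac{c_j\,dz}{a_j-z}.
\]
These forms are holomorphic at $z=\infty$ and real along $|z|=1$. Also $\varphi_\eps=-N\,dw/w$. Each of the coordinates $Z$ and $W$ will be a function $V$ with
\begin{equation}\label{eq:V}
dV=\frac1N\Bigl(w\,\varphi_p+\overline{\varphi_r/w}\Bigr),\qquad p,r\in\mathcal V .
\end{equation}

As before, we subtract exact forms. On $S_j\setminus\{q_j\}$ the form \eqref{eq:V} has the primitive
\begin{equation}\label{eq:Vj}
V_j=-\eps_j(p_jw-r_j/\bar w)+E_j,
\end{equation}
where
\[
E_j=\frac1N\int_{q_j}\Bigl(w(\varphi_p-\eps_jp_j\varphi_\eps)+\overline{(\varphi_r-\eps_jr_j\varphi_\eps)/w}\Bigr).
\]
It satisfies $V_j\circ\rho=e^{2\pi i/N}V_j$. The two differences of forms in $E_j$ have no pole at $a_j$. Hence, for bounded $p$ and $r$,
\begin{equation}\label{eq:E}
\begin{aligned}
|E_j|&\le C/N&&\text{on }S_j,\\
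|dE_j|&\le C|t|^N\bigl(|dt|+|d(1/t)|\bigr)&&\text{where }|t|^N\le\tfrac12 .
\end{aligned}
\end{equation}
Here and below, constants do not depend on $N$. We write $e_j=\eps_j(r_j-p_j)$.

\begin{lemma}\label{lm:per}
For large $N$ there are linear maps $T_N:\mathcal V\times\R\to\mathcal V\times\mathcal V$ converging to
\[
T_\infty(v,e)=\tfrac12(v-e\eps,\ v+e\eps)
\]
with the following property. If $(p,r)$ lies in the image of $T_N$, then the $V_j$ fit together to form a function $V$ on $\overline M\setminus\{q_1,\dots,q_{2k}\}$, and $e_j-e_{j+1}=O(1/N)$ for bounded $(p,r)$.
\end{lemma}

\begin{proof}
Let $m_j$ be the midpoint of the arc from $a_j$ to $a_{j+1}$, and let $c_j$ be the value of $(V_j-V_{j+1})/w$ at a point over $m_j$. By equivariance, $c_j$ does not depend on the point. It is real, because $\arg w$ is constant along each lift of the arc. The $V_j$ fit together exactly when all $c_j$ vanish. Since $|w|=1$ over $m_j$, \eqref{eq:Vj} and \eqref{eq:E} give
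\[
c_j=e_j-e_{j+1}+O(1/N).
\]

Consider the lift of the unit disk on which $0\le\arg w\le\pi/N$. On it, $w(m_j)$ equals $1$ for even $j$ and $e^{\pi i/N}$ for odd $j$. Summing the differences $V_j-V_{j+1}$ at its center, we obtain
\[
\sum_{j\text{ even}}c_j+e^{\pi i/N}\sum_{j\text{ odd}}c_j=0 .
\]
Both real sums must vanish. So it suffices to solve $c_1=\dots=c_{2k-2}=0$.

These linear functionals converge to the independent functionals $e_j-e_{j+1}$, $j\le2k-2$. Since $\sum\eps_je_j=0$, the common kernel of the latter is the image of $T_\infty$. We let $T_N$ be $T_\infty$ followed by the orthogonal projection onto the common kernel of $c_1,\dots,c_{2k-2}$.
\end{proof}

We now apply $T_N$ to both components of $v\in\mathcal V^2$ and $e\in\R^2$. Then $p_j,r_j,e_j$ are vectors in $\R^2$, and we obtain a harmonic map $f=(Z,W)$. Condition \eqref{C} reads $\varphi_p\cdot\varphi_r=0$, where the dot is the bilinear inner product. Put $v^0_j=(\Re a_j,\Im a_j)$.

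\begin{theorem}\label{th:many}
For large $N$, the parameters $(v,e)$ can be chosen so that $f$ is a complete minimal immersion with exactly $n$ ends, all planar. As $N\to\infty$, we have $v\to v^0$ and $e$ converges to a unit vector.
\end{theorem}

\begin{proof}
Let $\mathcal Q$ be the real span of the products $\varphi_c\varphi_{c'}$. The quadratic maps $Q_N(v,e)=4\,\varphi_p\cdot\varphi_r\in\mathcal Q$ converge to
\[
Q_\infty(v,e)=\varphi_v\cdot\varphi_v-|e|^2\varphi_\eps^2 .
\]
Write $\varphi_{v^0}=(\varphi^1,\varphi^2)$. Comparing residues gives
\begin{equation}\label{eq:tower}
(\varphi^1+i\varphi^2,\ \varphi^1-i\varphi^2,\ \varphi_\eps)=(1,\ z^{2k-2},\ z^{k-1})\,\frac{2k\,dz}{1-z^{2k}} .
\end{equation}
Hence $Q_\infty(v^0,e)=0$ for every unit vector $e$.

Let $\mathcal P_d$ denote the polynomials of degree at most $d$. Taking numerators identifies $\mathcal V\otimes\C$ with $\mathcal P_{2k-2}$, and $\mathcal Q\otimes\C$ with a subspace of $\mathcal P_{4k-4}$. By \eqref{eq:tower}, the complexified derivative of $Q_\infty$ with respect to $v$ at $v^0$ has image
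\[
\mathcal P_{2k-2}+z^{2k-2}\mathcal P_{2k-2}=\mathcal P_{4k-4}.
\]
So this derivative is onto. For large $N$, the implicit function theorem gives solutions $v=v_N(e)$ of $Q_N=0$. They depend continuously on the unit vector $e$ and tend uniformly to $v^0$. The sum $\varphi_p+\varphi_r$ tends to $\varphi_{v^0}$, whose numerators have no common zero on the sphere. Hence $f$ is an immersion away from the $q_j$.

Put $(b_j,b_j')=(r_j,-p_j)$ for even $j$, and $(b_j,b_j')=(p_j,-r_j)$ for odd $j$. With $s=-\log|t|\ge0$, equation \eqref{eq:Vj} becomes
\begin{equation}\label{eq:wing}
f=\frac w{|w|}\bigl(b_j\exp(s)+b_j'\exp(-s)\bigr)+E_j\quad\text{on }S_j .
\end{equation}
We have $b_j+b_j'=e_j$ and
\[
b_j=\tfrac12(e+v_j^0)+o(1),\qquad b_j'=\tfrac12(e-v_j^0)+o(1).
\]
The double pole of $Q_N$ at $a_j$ vanishes, so $b_j\cdot b_j'=0$. If $b_j\ne0$, then $q_j$ is a planar end. If $b_j=0$, then $b_j'\neq0$, and $f$ extends to an immersion across $q_j$.

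If $n=2k$, we fix any $e$ different from all $-v_j^0$. If $n=2k-1$, we consider
\[
\det(b_{2k},b'_{2k})=\tfrac12\det(v^0_{2k},e)+o(1).
\]
The leading term changes sign at $e=-v^0_{2k}$. By the intermediate value theorem, the determinant vanishes for some $e$ tending to $-v^0_{2k}$. Then $b_{2k}$ is both parallel and orthogonal to $b'_{2k}\ne0$, so $b_{2k}=0$. In either case exactly $n$ of the $b_j$ are nonzero, and these stay bounded away from zero.
\end{proof}

\begin{theorem}\label{th:emb2}
For large $N$, the immersion in Theorem~\ref{th:many} is an embedding.
\end{theorem}

\begin{proof}
We first show that $f$ is injective on $D_j=\{|t|^N<\delta\}\subset S_j$ for some fixed small $\delta$.

Suppose $b_j\ne0$, and let $\chi$ be whichever of $w$ and $1/\bar w$ has a pole at $q_j$. By \eqref{eq:wing} and \eqref{eq:E}, $b_j\cdot f=|b_j|^2\chi+E$ with $|dE|\le C\delta|d\chi|$. The variable $\chi$ ranges over the exterior of a round disk. Any two points there are joined by a path of length at most $\pi/2$ times their distance. So $b_j\cdot f$ is injective when $\delta$ is small.

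If $b_j=0$, then $j=2k$ and $b_j'\cdot f=|b_j'|^2w+E$ on a round disk. Here $|dE|\le C|w|^{N-2}|dw|\le C\delta^{1/2}|dw|$, and the same conclusion holds.

Now suppose that $f(m)=f(m')$ with $m\neq m'$, for infinitely many $N$. We claim that $s=O(1/N)$ at both points. Identify $\R^2$ with $\C$, and put
\[
\mathcal H(Z,W)=(Z+iW)(\bar Z+i\bar W).
\]
This function sends $e^{i\theta}(x_1,x_2)$ to $(x_1+ix_2)^2$ for real $x_1,x_2$. Since $b_j\perp b_j'$, there is a unit complex number $d_j$ with $b_j^2=|b_j|^2d_j$ and $(b_j')^2=-|b_j'|^2d_j$. Explicitly, $d_j=e_j(b_j-b_j')/|e_j|^2=e\,a_j+o(1)$, so the $d_j$ have distinct limits. Put
\[
\lambda_j=|b_j|^2(\exp(2s)-1)+|b_j'|^2(1-\exp(-2s))\ \ge\ |e_j|^2(1-\exp(-2s)).
\]
By \eqref{eq:wing}, \eqref{eq:E} and Lemma~\ref{lm:per},
\[
\mathcal H\circ f=e_1^2+d_j\lambda_j+O\bigl((1+\lambda_j)^{1/2}/N\bigr)\quad\text{on }S_j .
\]
If $m\in S_j$ and $m'\in S_{j'}$ with $j\ne j'$, this forces $\lambda_j(m)+\lambda_{j'}(m')=O(1/N)$. If both points lie in $S_j$, then one of them lies outside $D_j$. There $\lambda_j=O(1/N)$, and the formula gives the same bound at the other point. The claim follows in both cases.

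Consequently $z(m)$ and $z(m')$ stay away from the $a_j$, and $f=e_1w/|w|+O(1/N)$ at both points. So the arguments of $w(m)$ and $w(m')$ differ by $O(1/N)$. After applying a power of $\rho$, we can write $w=\exp(L/N)$ at both points with $L$ bounded. Thus both points come from a fixed compact subset of
\[
\Sigma=\Bigl\{(z,L)\Bigm|\exp L=i\,\frac{1-z^k}{1+z^k}\Bigr\}.
\]
By \eqref{eq:V}, the pullback of $N\,df$ to $\Sigma$ converges smoothly on compact sets to
\[
\Re\varphi_{v^0}-ie\Im\varphi_\eps ,
\]
where $e$ is again regarded as a vector in $\R^2\subset\C^2$. This form takes values in $\R^2\oplus i\R e\cong\R^3$. Its primitive is $F=\Re\int(\varphi^1,\varphi^2,i\varphi_\eps)$.

By \eqref{eq:tower}, $F$ is the symmetric saddle tower with $2k$ wings, and Karcher \cite{Kar} proved that $F:\Sigma\to\R^3$ is an embedding. Hence, along a subsequence, the two points converge to the same point of $\Sigma$. Near that point, maps which converge smoothly to an immersion are eventually injective. This is a contradiction.
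\end{proof}

Since $\gamma=(k-1)(N-1)$, Theorems~\ref{th:many} and \ref{th:emb2} prove Main Theorem~\ref{main1}\,(b).

\section{Uniqueness}\label{sec:uniq}

In this section we prove Main Theorem~\ref{main2}. Throughout, $f:M\to\R^4$ has genus $\gamma\ge2$ and three planar ends.

\subsection{Symmetry}

A \emph{symmetry} is a diffeomorphism $g$ of $M$ such that $f\circ g$ is the composition of $f$ with a rigid motion. Symmetries extend to conformal or anticonformal maps of $\overline M$, so they form a finite group $G$. The rigid motion is unique on the affine span of $f(M)$, and we let it act trivially in the orthogonal directions. After a translation, $G$ acts linearly on $\R^4$.

\begin{lemma}\label{lm:area}
Let $V:M\to\C$ be harmonic, with $V=c_j/t+O(1)$ at each end $q_j$. Write $dV=\alpha+\bar\beta$, and let $\mu_j$ be the coefficient of $t^{-2}dt^2$ in $\alpha\beta$ at $q_j$. Then
\[
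\frac i2\int_M\beta\wedge\bar\beta=\pi\sum_j\mu_j .
\]
\end{lemma}

\begin{proof}
The form $\beta$ is holomorphic on $\overline M$. If $\beta=(b_j+O(t))\,dt$ at $q_j$, then $\mu_j=-c_jb_j$. Stokes' theorem gives
\[
\int_M\bar\beta\wedge\beta=\int_Md(V\beta)=-2\pi i\sum_j c_jb_j .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:hopf}
Let $\rho$ be an orientation-preserving symmetry of order at least $3$ which fixes each end. Then its rotation angles at the ends are $\theta,-\theta,-\theta$ in some order. Moreover, $f\circ\rho=e^{i\theta}f$ for some orthogonal complex structure on $\R^4$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the rotation angle at $q_j$; it is not a multiple of $\pi$. The limit tangent plane $P_j$ at $q_j$ is invariant, and it is rotated through the angle $\pm\theta_j$.

Suppose that the $\theta_j$ are not all equal up to sign. Then one of them, say $\theta_1$, differs from $\pm\theta_2$ and $\pm\theta_3$. So $P_1$ is orthogonal to $P_2$ and $P_3$. Choose the coordinate $Z$ on $P_1$ and $W$ on $P_1^\perp$, oriented so that $Z=c/t+O(1)$ at $q_1$. Then $Z$ is bounded near $q_2$ and $q_3$, and $W$ is bounded near $q_1$. By \eqref{C}, $\alpha_1\beta_1$ has no poles, and Lemma~\ref{lm:area} gives $\beta_1=0$. Thus $Z$ is a meromorphic function of degree one, which contradicts $\gamma\ge2$.

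Hence $\theta_j=\pm\theta$ for all $j$, and $\rho$ acts on $E=P_1+P_2+P_3$ as $e^{i\theta}$ for an orthogonal complex structure on $E$. Bounded harmonic functions on $M$ are constant, so $f(M)$ lies in a translate of $E$. Since $f(M)$ is not a plane, $E=\R^4$.

Suppose finally that all $\theta_j$ are equal. We may take them to be $-\theta$. Then every polar part of $Z$ and $W$ is a multiple of $1/t$. Adding the identities of Lemma~\ref{lm:area} for $Z$ and $W$ and using \eqref{C}, we get $\beta_1=\beta_2=0$. So $f$ is a complex curve, contrary to \eqref{eq:degree}.
\end{proof}

Let $G^+\subset G$ be the orientation-preserving subgroup. Let $G_0\subset G^+$ be the subgroup fixing all three ends. It is cyclic and normal in $G$, of index at most $12$.

If $\gamma\ge6$, then $|G|\ge28$, so $|G_0|\ge3$. By Lemma~\ref{lm:hopf}, a generator of $G_0$ has a different rotation angle at exactly one end. This end does not depend on the generator, so $G$ preserves it.

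Thus in all cases of Main Theorem~\ref{main2}, some end $q_0$ is preserved by $G$. It follows that $G^+$ is cyclic, of order $m\ge2\gamma+2$.

\subsection{The Riemann surface}

If $G^+$ fixed all three ends, the Riemann--Hurwitz formula would give $2\gamma-2\ge m-3$, which is false. So $m=2N$ with $N\ge3$, and a generator $\sigma$ interchanges the other two ends $q_\pm$. We choose $\sigma$ with rotation angle $\pi/N$ at $q_0$.

The map $\rho=\sigma^2$ has equal angles at $q_+$ and $q_-$. By Lemma~\ref{lm:hopf}, both are $-2\pi/N$. Therefore the covering $\overline M\to\overline M/G^+$ has local monodromy $\sigma$ at the image of $q_0$, and $\sigma^{-2}$ at the image of $q_\pm$. The product of all local monodromies is trivial, so there are further branch values, and their monodromies have product $\sigma$.

Let $m_1,\dots,m_l$ be the orders of these monodromies, and let $\gamma'$ be the genus of the quotient. Then
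\[
m-4\ \ge\ 2\gamma-2=2m\gamma'-3+m\sum_{i=1}^l\Bigl(1-\frac1{m_i}\Bigr).
\]
This forces $\gamma'=0$ and $l=1$. Hence the remaining monodromy is $\sigma$, so $m_1=m$ and $N=\gamma+1$.

Place the three branch values at $u=\infty,1,0$, respectively. Then $\overline M$ is the curve $w^{2N}=4u/(1-u)^2$. This is \eqref{eq:curve} with $u=z^2$, and $\sigma,q_0,q_\pm$ agree with those of \S\ref{sec:three}.

\subsection{Weierstrass data}

Write $f_\gamma=(Z_\gamma,W_\gamma)$. By Lemma~\ref{lm:hopf}, $\rho$ acts on $\C^2$ as $e^{2\pi i/N}$. The action of $\sigma$ commutes with this and $N\ge3$, so it is unitary, with eigenvalues in $\{\pm e^{\pi i/N}\}$. Choose unitary coordinates in which it is diagonal.

Each coordinate $V$ of $f$ then satisfies $V\circ\sigma=\pm e^{\pi i/N}V$. Such a function is determined by its polar parts. These are multiples of $w$ at $q_\pm$ and of $1/\bar w$ at $q_0$.

For the sign $+$, the polar parts at $q_+$ and $q_-$ agree, so $V$ is a linear combination of $Z_\gamma$ and $w$. For the sign $-$, they are opposite and there is no pole at $q_0$, so $V$ is a multiple of $W_\gamma$.

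Since $q_0$ is an end, the sign $+$ occurs. If it occurs twice, a unitary change of coordinates removes the pole of $W$ at $q_0$. We may therefore assume that
\[
Z=aZ_\gamma+bw\quad(a\ne0),\qquad W=cW_\gamma\ \text{ or }\ W=cw .
\]
With the forms \eqref{eq:data}, condition \eqref{C} for $f$ becomes
\[
|a|^2\alpha_1\beta_1+\bar ab\,\beta_1\,dw+|c|^2\alpha_2\beta_2=0,
\]
where the last term is absent if $W=cw$. By Table~\ref{tb}, only $\beta_1\,dw$ has a pole at $q_0$, so $b=0$. Since $\alpha_1\beta_1=-\alpha_2\beta_2\ne0$, we must have $W=cW_\gamma$ with $|c|=|a|$. Hence $f$ is similar to $f_\gamma$, and Main Theorem~\ref{main2} is proved.

\section{Remaining problems}\label{sec:rem}

\subsection{The missing genera}

For $n=3$ we obtain every positive genus, and for $n=4$ every large genus. For $n\ge5$ we obtain only the large multiples of $\lceil n/2\rceil-1$. We do not know whether every genus occurs for every $n\ge3$. Our constructions give no information about $n=2$.

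\subsection{Surfaces with fewer symmetries}

The surfaces $f_\gamma$ desingularize $\mathcal C\cup\Pi$ in the sense of \cite{HM2}, but their ends are tilted. We have not decided whether a surface of genus $\gamma\ge2$ with fewer than $4(\gamma+1)$ symmetries can have ends exactly parallel to those of $\mathcal C\cup\Pi$. Nor do we know whether the extra hypothesis in Main Theorem~\ref{main2} is needed for $2\le\gamma\le5$.

\begin{thebibliography}{99}
\bibitem{CO} S.~S.~Chern and R.~Osserman, \emph{Complete minimal surfaces in euclidean $n$-space}, J. Analyse Math. \textbf{19} (1967), 15--34.
\bibitem{FS} S.~Fujimori and T.~Shoda, \emph{Minimal surfaces with two ends which have the least total absolute curvature}, arXiv:1509.06021.
\bibitem{HM1} D.~Hoffman and W.~H.~Meeks III, \emph{Embedded minimal surfaces of finite topology}, Ann. of Math. \textbf{131} (1990), 1--34.
\bibitem{HM2} D.~Hoffman and W.~H.~Meeks III, \emph{Limits of minimal surfaces and Scherk's fifth surface}, Arch. Rational Mech. Anal. \textbf{111} (1990), 181--195.
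\bibitem{HO} D.~Hoffman and R.~Osserman, \emph{The geometry of the generalized Gauss map}, Mem. Amer. Math. Soc. \textbf{28} (1980), no.~236.
\bibitem{Kap} N.~Kapouleas, \emph{Complete embedded minimal surfaces of finite total curvature}, J. Differential Geom. \textbf{47} (1997), 95--169.
\bibitem{Kar} H.~Karcher, \emph{Embedded minimal surfaces derived from Scherk's examples}, Manuscripta Math. \textbf{62} (1988), 83--114.
\bibitem{L} J.~Lee, \emph{Minimal surfaces in $\R^4$ like the Lagrangian catenoid}, J. Geom. Anal. \textbf{31} (2021).
\bibitem{LY1} J.~Lee and E.~Yeon, \emph{Minimal surfaces in $\R^4$ with three planar ends I: Holomorphicity and uniqueness}, arXiv:2504.02282.
\bibitem{LY2} J.~Lee and E.~Yeon, \emph{Minimal surfaces in $\R^4$ with three planar ends II: Symmetry and nonexistence}, arXiv:2610.32111.
\bibitem{LY3} J.~Lee and E.~Yeon, \emph{Embedded minimal surfaces with three ends associated with the Hoffman--Osserman catenoids}, arXiv:2610.34856.
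\bibitem{T} M.~Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. \textbf{60} (2002), 103--153.
\end{thebibliography}
\end{document}
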